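\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathscr O}}
\def\cE{{\mathscr E}}
\def\cF{{\mathscr F}}
\def\cR{{\mathscr R}}
\def\ua{{\underline a}}
\def\ve{\varepsilon}
\def\ot{\otimes}
\def\wt{\widetilde}
\def\ol{\overline}
\def\ord{\operatorname{ord}}
\def\per{\operatorname{per}}
\def\CT{\operatorname{CT}}
\def\Spec{\operatorname{Spec}}
\def\dlog{\operatorname{dlog}}
\def\reg{\mathrm{reg}_{\mathrm{syn}}}
\def\eu{e^{\mathrm{unit}}}

\begin{document}
\title{Short proofs of Asakura's theorems on $p$-adic hypergeometric functions
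of logarithmic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Asakura's two main theorems on $p$-adic hypergeometric
functions of logarithmic type. The congruence relations follow from one elementary
induction, which also proves Dwork's congruences. The formula for the syntomic
regulators of hypergeometric curves follows by taking constant terms of power series
in two variables and counting a degree modulo $p$.
\end{abstract}

\begin{flushleft}
\textbf{MSC} (2020) : 11S80, 14F30, 19F27 (primary), 33C20 (secondary)
\end{flushleft}

\section{Introduction}
Fix a prime $p$ and parameters $\ua=(a_1,\ldots,a_s)\in\Z_p^s$ with $s\geq1$, and
consider
\[
F_\ua(t)=\sum_{m\geq0}A_mt^m\in\Z_p[[t]],\qquad
A_m=\prod_{i=1}^s\frac{(a_i)_m}{m!},
\]
where $(a)_m=a(a+1)\cdots(a+m-1)$. The Dwork prime of $a\in\Z_p$ is the element
$a'\in\Z_p$ with $pa'-a\in\{0,\ldots,p-1\}$. Dwork \cite{Dw} showed that the ratio
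$F_\ua(t)/F_{\ua'}(t^p)$ does not change modulo $p^n$ when both series are truncated
below degree $p^n$.

Let $W=W(\ol\F_p)$, and let $\sigma$ extend the Frobenius of $W$ by $\sigma(t)=ct^p$,
where $c\in1+pW$. Asakura \cite{As} singled out a primitive $G_\ua(t)$ of
$(F_\ua(t)-F_{\ua'}(ct^p))dt/t$, whose constant term involves the $p$-adic digamma
function. He called $\cF^{(\sigma)}_\ua=G_\ua/F_\ua$ the {\it $p$-adic hypergeometric
function of logarithmic type}, and proved two main theorems about it. We give simpler
proofs of both. The first is the analogue of Dwork's congruence.

\begin{thm}[Theorem \ref{cong-thm}]\label{intro1}
For all $\ua\in\Z_p^s$, $n\geq1$ and $c\in1+2pW$,
\[
\cF^{(\sigma)}_\ua(t)\equiv\frac{[G_\ua(t)]_{<p^n}}{[F_\ua(t)]_{<p^n}}\mod p^nW[[t]].
\]
For $p=2$ and any $c\in1+2W$, the two sides agree modulo $p^{n-1}$.
\end{thm}

The proof in \cite[\S3]{As} takes Dwork's congruences as input. It reduces to $c=1$,
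shows by estimates modulo $p^{2n}$ that the quotients of the coefficients of $G_\ua$
and $F_\ua$ form a Lipschitz function, and then estimates convolution sums over residue
classes. Nemoto \cite{N1} allows more general lower parameters and shortens the final
summation, while keeping these steps. Variants of the method appear in \cite{Wa,N2}.

We keep Asakura's idea that $G_\ua$ is $F_\ua$ with a Lipschitz weight on its
coefficients. By continuity the $a_i$ may be taken to be positive integers. Dwork's
quotients of the coefficients of $F_\ua$ and $F_{\ua'}$ are then values of polynomials,
and the Lipschitz property can be read off. The main point is to prove the congruence
{\it for all Lipschitz weights at once}, as a statement about ratios. In that form it
follows by a short induction on $n$ (Lemma \ref{mean-lem}). Dwork's congruences are
obtained along the way.

\medskip

The second theorem concerns the smooth projective curve $X_\alpha$ over $W$ with affine
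equation $(1-x^N)(1-y^M)=\alpha$, where $N,M\geq2$ and $\alpha\not\equiv0,1$ mod $p$.
The remaining notation is explained in \S\ref{geom-sect}.

\begin{thm}[Corollary \ref{reg-cor}]\label{intro2}
Let $p>\max(N,M)$, $\nu_1^N=\nu_2^M=1$ and
$\xi=\bigl\{\frac{x-1}{x-\nu_1},\frac{y-1}{y-\nu_2}\bigr\}$. If $0<i<N$, $0<j<M$ and
$h_{i,j}(\alpha)\not\equiv0$ mod $p$, then
\[
Q(\reg(\xi|_{X_\alpha}),\eu_{N-i,M-j})
=\frac{(1-\nu_1^{-i})(1-\nu_2^{-j})}{NM}\,
\cF^{(\sigma_\alpha)}_{a_i,b_j}(\alpha)\,Q(\omega_{i,j},\eu_{N-i,M-j}).
\]
\end{thm}

This is the specialization of an identity over the $t$-line, \cite[Theorem 4.8]{As},
which we prove as Theorem \ref{reg-thm}. We follow the plan of \cite{As}: the general
theory of Asakura and Miyatani \cite{AM} gives a differential equation, and Theorem
\ref{intro1} is used to find the constant of integration. Both of the remaining steps
become elementary.
\begin{itemize}
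\item To solve the equation, \cite{As} computes the Gauss--Manin connection and
Deligne's canonical extension, and studies the Frobenius through log-crystalline
cohomology. We take a constant term in the coordinates $u=1-x^N$, $v=1-y^M$
(Proposition \ref{per-prop}).
\item To show that the constant is unique, \cite{As} proves a unit root formula and
applies the Riemann hypothesis for curves. We compute the degree of a polynomial
modulo $p$ (Lemma \ref{irr-lem}).
\end{itemize}

Several of our devices have precedents. The gain of a factor $p$ in Lemma
\ref{mean-lem} is analogous to the contraction property of the Cartier operator of
Beukers and Vlasenko \cite{BV}. Exact identities like Lemma \ref{digit-lem}, with power
series in place of polynomials, are used for factorial ratios in
\cite[Proposition 4.3]{Qu}. The Lipschitz property of $(c^k-1)/pk$ is used in
\cite{Wa}. The use of expansion coefficients as periods compatible with Frobenius goes
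back to Katz \cite{Ka}; for constant terms see \cite[II, \S2]{BV}. The degree count is
a familiar argument for series with the Lucas property, cf.\ \cite{AGS}.

\medskip

Theorem \ref{intro1} is proved from the definitions in \S\ref{log-sect}. The regulator
formula is proved in \S\ref{geom-sect}, where the results we quote are stated as they
are needed. We do not revisit the applications to Fermat curves and elliptic curves in
\cite{As}.

\medskip

\noindent{\bf Notation.}
We put $K=W[1/p]$ and $D=t\,d/dt$. The sum of the terms of degree less than $m$ in a
power series $f$ is $[f]_{<m}$. Dwork primes of tuples are taken entrywise, and
$\ua^{(m)}$ is the $m$-th iterate. For $g\in W[t]$, the $p$-adic completion of
$W[t,g^{-1}]$ is $W\langle t,g^{-1}\rangle$. Statement numbers in \cite{As} refer to
the arXiv version.

\section{$p$-adic hypergeometric functions of logarithmic type}\label{log-sect}
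\subsection{Definition}
For a positive integer $a$ put
\[
\wt\psi_p(a)=\sum_{0<j<a,\ p\nmid j}\frac1j .
\]
The sum of the inverses of the units of $\Z/p^n\Z$ equals its own negative, so it is
divisible by $p^{n-1}$. Hence $\wt\psi_p$ extends continuously to $\Z_p$. In the
notation of \cite{As} it is $\psi_p+\gamma_p$.

\begin{defn}[Asakura]
Write $F_{\ua'}(t)=\sum A'_kt^k$. Let $G_\ua(t)=\sum B_mt^m$, where
\[
B_0=\sum_{i=1}^s\wt\psi_p(a_i)-\frac{\log c}p,\qquad
B_m=\frac{A_m}m\ \ (p\nmid m),\qquad
B_{pk}=\frac{A_{pk}-c^kA'_k}{pk}\ \ (k\geq1).
\]
Then $\cF^{(\sigma)}_\ua(t):=G_\ua(t)/F_\ua(t)$.
\end{defn}

\subsection{Congruence relations}
Put $d=1$ if $c\in1+2pW$, and $d=2$ otherwise. The second case occurs only for $p=2$.

\begin{thm}\label{cong-thm}
Let $\ua\in\Z_p^s$. Then $G_\ua\in W[[t]]$, and for every $n\geq1$
\begin{equation}\label{cong-G}
\frac{G_\ua}{F_\ua}\equiv\frac{[G_\ua]_{<p^n}}{[F_\ua]_{<p^n}}\mod d^{-1}p^nW[[t]].
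\end{equation}
Moreover
\begin{equation}\label{cong-Dw}
\frac{F_\ua(t)}{F_{\ua'}(t^p)}\equiv\frac{[F_\ua(t)]_{<p^n}}{[F_{\ua'}(t^p)]_{<p^n}},
\qquad
\frac{DF_\ua}{F_\ua}\equiv\frac{[DF_\ua]_{<p^n}}{[F_\ua]_{<p^n}}\mod p^nW[[t]].
\end{equation}
\end{thm}

Here \eqref{cong-G} is \cite[Theorem 3.3]{As}, without its hypothesis
$a_i\notin\Z_{\leq0}$, and \eqref{cong-Dw} is due to Dwork.

The polynomials $[F_{\ua^{(m)}}]_{<p}$, $m\geq0$, have finitely many reductions modulo
$p$. Let $h_\ua$ be a finite product of them in which each reduction occurs.

\begin{cor}\label{cong-cor}
The series $\cF^{(\sigma)}_\ua$ and $DF_\ua/F_\ua$ belong to
$W\langle t,h_\ua^{-1}\rangle$, and for $n\geq1$
\begin{equation}\label{lucas}
F_\ua\equiv[F_\ua]_{<p^n}\cdot(F_{\ua^{(n)}})^{p^n}\mod p.
\end{equation}
\end{cor}
\begin{proof}
For $n=1$, \eqref{cong-Dw} gives $F_\ua\equiv[F_\ua]_{<p}(F_{\ua'})^p$ mod $p$.
Iterating and truncating, we get
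$[F_\ua]_{<p^n}\equiv\prod_{m<n}([F_{\ua^{(m)}}]_{<p})^{p^m}$ and \eqref{lucas}. So
$[F_\ua]_{<p^n}$ is a unit of $W\langle t,h_\ua^{-1}\rangle$. Since
$(W/p^n)[t,h_\ua^{-1}]$ embeds in $(W/p^n)[[t]]$, the truncated ratios in Theorem
\ref{cong-thm} converge in $W\langle t,h_\ua^{-1}\rangle$ to the stated series.
\end{proof}

\subsection{Proof of congruence relations : Reduction to positive integers}
The map $a\mapsto a'$ is continuous on $\Z_p$. Hence each coefficient of $F_\ua$,
$F_{\ua'}$ and $G_\ua$ is a continuous function $\Z_p^s\to K$. The same holds for the
ratios in Theorem \ref{cong-thm}, whose denominators have constant term $1$. The theorem
is therefore a closed condition on $\ua$. By density we may assume, for the rest of this
section, that {\it all $a_i$ are positive integers}.

\subsection{Proof of congruence relations : Preliminary lemmas}
\begin{lem}\label{digit-lem}
There are polynomials $P_0,\ldots,P_{p-1}\in\Z_p[x]$ such that
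\[
A_{pk+r}=P_r(pk)A'_k\qquad(k\geq0,\ 0\leq r<p).
\]
Moreover $P_0(x)=1+xL(x)$ with $L\in\Z_p[x]$ and $L(0)=\sum_i\wt\psi_p(a_i)$.
\end{lem}
\begin{proof}
By taking products we may assume $s=1$. We have $A_m=\prod_{0<j<a}(m+j)/j$ and
$a'=\lceil a/p\rceil$. Let $J=\{p,2p,\ldots,(a'-1)p\}$ be the set of multiples of $p$
in the open interval $(0,a)$. Then $A'_k=\prod_{j\in J}(pk+j)/j$. As $J$ is also
contained in the interval $(r,r+a)$, we can take
\[
P_r(x)=\prod_{r<j<r+a,\ j\notin J}(x+j)\Big/\prod_{0<j<a,\ p\nmid j}j .
\]
In particular $P_0(x)=\prod_{0<j<a,\ p\nmid j}(1+x/j)$.
\end{proof}

Let $R=W[[t]]$. Call $w:\Z_{\geq0}\to R$ {\it Lipschitz} if $w(k)-w(l)\in(k-l)R$ for
all $k,l$. For $z\in tR$ and $0\leq n\leq\infty$, with $p^\infty=\infty$, define the
mean
\[
E^n_{\ua,z}(w)=\frac{\sum_{m<p^n}w(m)A_mz^m}{\sum_{m<p^n}A_mz^m}\in R .
\]
It is $R$-linear in $w$, and $E^n_{\ua,z}(1)=1$.

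\begin{lem}\label{mean-lem}
If $w$ is Lipschitz, then $E^\infty_{\ua,z}(w)\equiv E^n_{\ua,z}(w)$ mod $p^nR$ for all
$n\geq0$.
\end{lem}
\begin{proof}
We use induction on $n$, for all $\ua,z,w$ simultaneously. The case $n=0$ is trivial.
Let $n\geq1$, and put
\[
(Tw)(k)=\sum_{r=0}^{p-1}w(pk+r)P_r(pk)z^r .
\]
By Lemma \ref{digit-lem},
\begin{equation}\label{regroup}
\sum_{m<p^n}w(m)A_mz^m=\sum_{k<p^{n-1}}(Tw)(k)A'_kz^{pk},
\end{equation}
and the same holds for the infinite sums. Applying this to $w$ and to $1$ gives
\begin{equation}\label{recursion}
E^n_{\ua,z}(w)=\frac{E^{n-1}_{\ua',z^p}(Tw)}{E^{n-1}_{\ua',z^p}(T1)},\qquad
E^\infty_{\ua,z}(w)=\frac{E^\infty_{\ua',z^p}(Tw)}{E^\infty_{\ua',z^p}(T1)},
\end{equation}
with denominators in $1+tR$.

Since $k$ enters $Tw$ only through $pk$, we have $(Tw)(k)-(Tw)(l)\in p(k-l)R$. Thus
$Tw=(Tw)(0)+pw_1$ with $w_1$ Lipschitz. All means agree on constants, so the induction
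hypothesis for $w_1$ yields
\begin{equation}\label{gain}
E^\infty_{\ua',z^p}(Tw)\equiv E^{n-1}_{\ua',z^p}(Tw)\mod p^nR .
\end{equation}
This holds for $T1$ as well. Hence the two fractions in \eqref{recursion} are congruent
modulo $p^n$.
\end{proof}

\begin{lem}\label{weight-lem}
There is a function $\beta:\Z_{\geq0}\to W$ such that $B_m=\beta(m)A_m$ for all $m$ and
$d\cdot\beta$ is Lipschitz.
\end{lem}
\begin{proof}
For $k\geq0$ put
\[
\lambda(k)=\sum_{j\geq1}\frac{(c-1)^j}{p\cdot j!}\prod_{0<l<j}(k-l)
=\begin{cases}(c^k-1)/pk&k\geq1,\\ p^{-1}\log c&k=0.\end{cases}
\]
Since $\ord_p(j!)\leq(j-1)/(p-1)$, the coefficients $(c-1)^j/(p\cdot j!)$ lie in $W$.
If $d=1$, those with $j\geq2$ lie in $pW$. The term $j=1$ is constant in $k$. So in both
cases $\lambda(k)\in W$ and $d\cdot(\lambda(k)-\lambda(l))\in p(k-l)W$. Now define
\[
\beta(m)=\frac1m\quad(p\nmid m),\qquad
\beta(pk)=\frac{L(pk)-\lambda(k)}{P_0(pk)}\quad(k\geq0),
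\]
noting that $P_0(pk)$ is a unit. Lemma \ref{digit-lem} gives $B_m=\beta(m)A_m$,
including for $m=0$. The condition $d\cdot(\beta(m_1)-\beta(m_2))\in(m_1-m_2)W$ is
automatic if $p\nmid m_1-m_2$. Otherwise both values are given by the same one of the
two formulas, and the condition follows from that formula and the estimate for
$\lambda$.
\end{proof}

\subsection{Proof of congruence relations : End of proof}
Lemma \ref{weight-lem} shows that $G_\ua\in W[[t]]$. Take $z=t$ in Lemma
\ref{mean-lem}. The weight $w=d\cdot\beta$ gives \eqref{cong-G}, and the weight
$w(m)=m$ gives the second congruence in \eqref{cong-Dw}. By \eqref{regroup}, the first
one is \eqref{gain} for $w=1$. Theorem \ref{cong-thm} is proved. \qed

\section{Geometric aspect of the functions of logarithmic type}\label{geom-sect}
In this section $N,M\geq2$ and $p>\max(N,M)$. The indices $i,j$ range over $0<i<N$ and
$0<j<M$, and subscripts are read modulo $N$ and $M$ respectively.

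\subsection{Hypergeometric curves}
Let $S=\Spec W[t,(t-t^2)^{-1}]$, and let $X\subset(\P^1\times\P^1)_S$ be the smooth
projective curve over $S$ with affine equation
\[
uv=t,\qquad u:=1-x^N,\quad v:=1-y^M.
\]
The group $\mu_N\times\mu_M$ acts by scaling $x$ and $y$. Let $H(i,j)$ be the part of
$H=H^1_{\mathrm{dR}}(X_K/S_K)$ on which $(\zeta_1,\zeta_2)$ acts as
$\zeta_1^i\zeta_2^j$. Put $a_i=1-i/N$ and $b_j=1-j/M$. Then $H=\bigoplus H(i,j)$, and
$H(i,j)$ is free on the classes of
\[
\omega_{i,j}=x^{i-N}y^{j-M}\frac{dv}v,\qquad
\eta_{i,j}=-\frac{\omega_{i,j}}{u(1-v)}.
\]
See \cite[\S3.2]{As2}, where the second basis vector is $-b_jt(1-t)\eta_{i,j}$.

Write $F_{i,j}$, $G_{i,j}$, $h_{i,j}$ for $F_\ua$, $G_\ua$, $h_\ua$ with
$\ua=(a_i,b_j)$. The number $pa_i-a_{pi}$ is an integer strictly between $-1$ and $p$,
and so is $pb_j-b_{pj}$. Hence
\begin{equation}\label{prime}
(a_{pi},b_{pj})'=(a_i,b_j).
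\end{equation}

Let $\O_\cE$ be the $p$-adic completion of $W((t))$. Then $\cE=\O_\cE[1/p]$ is a
discretely valued field, $\sigma$ acts on it isometrically, and the kernel of $D$ on it
is $K$. Put
\[
\cR^\circ_{i,j}=W\langle t,((t-t^2)h_{i,j})^{-1}\rangle,\qquad
\cR_{i,j}=\cR^\circ_{i,j}[1/p].
\]
The map $\cR^\circ_{i,j}\to\O_\cE$ is injective modulo $p$. So $\cR_{i,j}\subset\cE$ and
$\cR_{i,j}\cap\O_\cE=\cR^\circ_{i,j}$. The {\it unit root vector} of
\cite[Theorem 4.7]{As} is
\[
\eu_{i,j}:=-\frac{DF_{i,j}}{F_{i,j}}\,\omega_{i,j}-b_jt\,\eta_{i,j}.
\]
We use only this formula for it. By Corollary \ref{cong-cor}, $\omega_{i,j}$ and
$\eu_{i,j}$ form a basis of $\cR_{i,j}\ot H(i,j)$.

\begin{lem}\label{irr-lem}
$1/F_{i,j}\notin\cR_{i,j}$.
\end{lem}
\begin{proof}
Otherwise $1/F_{i,j}\in\cR^\circ_{i,j}$, and the reduction $f$ of $F_{i,j}$ modulo $p$
is a rational function. Let $q>1$ be a power of $p$ with $q\equiv1$ mod $NM$. By
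\eqref{lucas} and \eqref{prime} we have $[f]_{<q}=f^{1-q}$, so $q-1$ divides
$\deg[f]_{<q}$. On the other hand
\[
\sum_m\frac{(a_i)_m}{m!}t^m=(1-t)^{-a_i}\equiv(1-t)^{(q-1)a_i}\mod(p,t^q),
\]
and $(q-1)a_i$ is a positive integer. Thus $\deg[f]_{<q}\leq(q-1)a_i<q-1$. It follows
that $[f]_{<q}$ is constant. But its coefficient of $t$ is $a_ib_j$, which is nonzero
modulo $p$ because $p>\max(N,M)$.
\end{proof}

\subsection{Rigid cohomology and the constant term}
A dagger on a ring denotes weak completion. The module $H^\dag=\O(S)^\dag_K\ot H$ is the
relative rigid cohomology of the reduction of $X/S$. It carries the Gauss--Manin
connection $\nabla$, the cup product $Q$ and a $\sigma$-linear Frobenius $\Phi_{X/S}$.
We use their standard properties (cf.\ \cite{LS}, \cite[\S2]{AM}).
\begin{description}
\item[(C1)] $Q$ is perfect and invariant under $\mu_N\times\mu_M$. The map $\Phi_{X/S}$
commutes with this group, its image spans $H^\dag$, and
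$Q(\Phi_{X/S}\gamma_1,\Phi_{X/S}\gamma_2)=p\,\sigma Q(\gamma_1,\gamma_2)$.
\item[(C2)] Let $V\subset X$ be an affine open set. Under restriction to the de Rham
cohomology of $\O(V)^\dag_K$ over $\O(S)^\dag_K$, the operator $\nabla_D$ becomes the
Lie derivative along any lift of $D$ to $V$, and $\Phi_{X/S}$ becomes the map induced by
any Frobenius lift on $\O(V)^\dag$ extending $\sigma$.
\end{description}
We extend $\nabla$, $Q$ and $\Phi_{X/S}$ to $H_\cE=\cE\ot H$. By (C1), $\Phi_{X/S}$ maps
$H_\cE(i,j)$ into $H_\cE(pi,pj)$, and $H_\cE(i,j)$ is orthogonal to every component
except $H_\cE(N-i,M-j)$.

\begin{prop}\label{per-prop}
There is an $\cE$-linear map $\per:H_\cE\to\cE$ such that
\begin{gather}
\per\circ\nabla_D=D\circ\per,\qquad \per\circ\,\Phi_{X/S}=p\,\sigma\circ\per,
\label{per1}\\
\per(\omega_{i,j})=F_{i,j},\qquad \per(\eu_{i,j})=0.\label{per2}
\end{gather}
\end{prop}
\begin{proof}
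Take $V=\Spec W[x,y,(xyt(1-t))^{-1}]\subset X$. The functions $u,v$ are \'etale
coordinates on $V$. Relative $1$-forms are multiples of $dv/v$, the relative
differential of $f$ is $(v\partial_v-u\partial_u)f\cdot dv/v$, and $u\partial_u$ lifts
$D$. The binomial series
\[
\varphi(x)=x^p\left(\frac{1-u^p}{(1-u)^p}\right)^{1/N},\qquad
\varphi(y)=y^p\left(\frac{1-cv^p}{(1-v)^p}\right)^{1/M}
\]
define a Frobenius lift $\varphi$ on $\O(V)^\dag$. It satisfies $\varphi(u)=u^p$ and
$\varphi(v)=cv^p$, so it extends $\sigma$. By (C2), $\nabla_D$ and $\Phi_{X/S}$ send the
class of $f\,dv/v$ to those of $(u\partial_uf)\,dv/v$ and $p\varphi(f)\,dv/v$.

Let $\Lambda$ be the $p$-adic completion of $W[[u,v]][(uv)^{-1}]$. Map $\O(V)^\dag$ to
$\Lambda$ by $x\mapsto(1-u)^{1/N}$, $y\mapsto(1-v)^{1/M}$. This map respects
$\partial_u$ and $\partial_v$. It carries $\varphi$ to the Frobenius lift
$u\mapsto u^p$, $v\mapsto cv^p$ of $\Lambda$, because an $N$-th or $M$-th root of a unit
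of $\Lambda$ is determined by its reduction modulo $p$. Consider the $\O_\cE$-linear map
\[
\CT:\Lambda\longrightarrow\O_\cE,\qquad
\sum c_{k,l}u^kv^l\longmapsto\sum c_{k,k}t^k .
\]
Term by term,
\[
\CT(u\partial_uf)=\CT(v\partial_vf)=D\CT(f),\qquad \CT(\varphi f)=\sigma\CT(f).
\]
So $f\,dv/v\mapsto\CT(f)$ kills exact forms, and induces a map $\per$ satisfying
\eqref{per1}. Finally
\begin{align*}
\per(\omega_{i,j})&=\CT\bigl((1-u)^{-a_i}(1-v)^{-b_j}\bigr)=F_{i,j},\\
\per(-b_jt\,\eta_{i,j})&=\CT\bigl(b_jv(1-u)^{-a_i}(1-v)^{-b_j-1}\bigr)=DF_{i,j},
\end{align*}
since the second argument of $\CT$ is $v\partial_v$ of the first. This gives
\eqref{per2}.
\end{proof}

The next lemma is needed only for Corollary \ref{reg-cor}.

\begin{lem}\label{iso-lem}
$Q(\eu_{i,j},\eu_{N-i,M-j})=0$.
\end{lem}
\begin{proof}
Let $\delta=\sum\delta_{k,l}$, with $\delta_{k,l}\in H_\cE(k,l)$, be defined by
$Q(-,\delta)=\per$. By (C1) and \eqref{per1},
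$Q(\Phi_{X/S}\gamma,\Phi_{X/S}\delta)=Q(\Phi_{X/S}\gamma,\delta)$ for all $\gamma$.
Hence $\Phi_{X/S}\delta=\delta$, and so
$\per(\delta_{pk,pl})=p\,\sigma\per(\delta_{k,l})$. Taking the largest absolute value
over all $(k,l)$, we find that every $\per(\delta_{k,l})$ vanishes. By \eqref{per2},
$\delta_{N-i,M-j}$ is then a multiple of $\eu_{N-i,M-j}$. It is nonzero, as
$Q(\omega_{i,j},\delta_{N-i,M-j})=F_{i,j}$. The lemma now follows from
$Q(\eu_{i,j},\delta_{N-i,M-j})=\per(\eu_{i,j})=0$.
\end{proof}

\subsection{Syntomic regulators of hypergeometric curves}
For $(\nu_1,\nu_2)\in\mu_N\times\mu_M$ put
\[
\xi=\left\{\frac{x-1}{x-\nu_1},\frac{y-1}{y-\nu_2}\right\},\qquad
\kappa_{i,j}=\frac{(1-\nu_1^{-i})(1-\nu_2^{-j})}{NM}.
\]
Both entries of $\xi$ are units on the affine part of $X$, and on each section at
infinity one of them equals $1$. So the tame symbols are trivial, and $\xi$ gives an
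element of $K_2(X)\ot\Q$. Partial fractions give
$\dlog\frac{x-1}{x-\nu_1}=\frac1N\sum_i(1-\nu_1^{-i})x^{i-N}\frac{du}u$, and similarly
for $y$. Therefore
\[
\dlog\xi=\frac{dt}t\wedge\omega_\xi,\qquad
\omega_\xi:=\sum_{i,j}\kappa_{i,j}\omega_{i,j}.
\]

The regulator formula is a statement about the extension which the symbol map of
\cite{AM} attaches to $\xi$. This map is defined for our family by means of the
compactification in \cite[\S3.1]{As2}. We quote its general properties, with the same
conventions as \cite[\S4.4]{As}.
\begin{description}
\item[(R1)] \cite[Proposition 4.3]{AM} The symbol $\xi$ defines an extension
\[
0\longrightarrow H(2)\longrightarrow M_\xi\longrightarrow\O_S\longrightarrow0
\]
of filtered $F$-isocrystals. Its Frobenius $\Phi$ is defined over $\O(S)^\dag_K$ and is
horizontal, that is, $\nabla_D\Phi=p\,\Phi\nabla_D$. It induces $p^{-2}\Phi_{X/S}$ on
$H^\dag$ and $\sigma$ on the quotient.
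\item[(R2)] \cite[(2.30)]{AM} The unique lift $e_\xi\in\mathrm{Fil}^0M_\xi$ of $1$
satisfies $\nabla e_\xi=-\dlog\xi$, that is, $\nabla_De_\xi=-\omega_\xi$.
\item[(R3)] \cite[Theorem 4.4]{AM} Let $\alpha\in W$ with $\alpha\not\equiv0,1$ mod $p$,
and let $\sigma_\alpha$ be the Frobenius with $c=\sigma(\alpha)\alpha^{-p}$. For
$\sigma=\sigma_\alpha$, the syntomic regulator
$\reg(\xi|_{X_\alpha})\in H^1_{\mathrm{dR}}(X_{\alpha,K}/K)$ is the value of
$\Phi(e_\xi)-e_\xi$ at $t=\alpha$.
\end{description}
Put $\ve=e_\xi-\Phi(e_\xi)\in H^\dag$, and let $\ve_{i,j}$ be its component of type
$(i,j)$.

\begin{thm}\label{reg-thm}
For every $c\in1+pW$ and all $i,j$,
\[
\ve_{i,j}\equiv-\kappa_{i,j}\,\cF^{(\sigma)}_{a_i,b_j}(t)\,\omega_{i,j}
\mod\cR_{i,j}\,\eu_{i,j}.
\]
\end{thm}
\begin{proof}
By (R1) and (R2), $\nabla_D\ve=-\omega_\xi+p^{-1}\Phi_{X/S}(\omega_\xi)$. Choose $(k,l)$
with $pk\equiv i$ mod $N$ and $pl\equiv j$ mod $M$. Then
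$\sigma(\kappa_{k,l})=\kappa_{i,j}$, so
\[
\nabla_D\ve_{i,j}=-\kappa_{i,j}\bigl(\omega_{i,j}-p^{-1}\Phi_{X/S}(\omega_{k,l})\bigr).
\]
Write $\ve_{i,j}=f\omega_{i,j}+g\,\eu_{i,j}$ with $f,g\in\cR_{i,j}$, and apply $\per$.
Proposition \ref{per-prop} and \eqref{prime} give
\[
D(fF_{i,j})=-\kappa_{i,j}\bigl(F_{i,j}-\sigma(F_{k,l})\bigr)=-\kappa_{i,j}DG_{i,j}.
\]
Hence $f+\kappa_{i,j}\cF^{(\sigma)}_{a_i,b_j}=C/F_{i,j}$ for some $C\in K$. The left
side lies in $\cR_{i,j}$ by Corollary \ref{cong-cor}, so $C=0$ by Lemma \ref{irr-lem}.
\end{proof}

\begin{cor}\label{reg-cor}
Let $\alpha\in W$ with $\alpha(1-\alpha)h_{i,j}(\alpha)\not\equiv0$ mod $p$. Then, on
the fiber $X_\alpha$,
\[
Q(\reg(\xi|_{X_\alpha}),\eu_{N-i,M-j})
=\kappa_{i,j}\,\cF^{(\sigma_\alpha)}_{a_i,b_j}(\alpha)\,Q(\omega_{i,j},\eu_{N-i,M-j}).
\]
\end{cor}
\begin{proof}
Euler's transformation $F_{N-i,M-j}=(1-t)^{a_i+b_j-1}F_{i,j}$ shows that
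$\eu_{N-i,M-j}$ has coefficients in $\cR_{i,j}$. By Theorem \ref{reg-thm} and Lemma
\ref{iso-lem},
\[
Q(-\ve,\eu_{N-i,M-j})
=\kappa_{i,j}\,\cF^{(\sigma)}_{a_i,b_j}(t)\,Q(\omega_{i,j},\eu_{N-i,M-j})
\]
in $\cR_{i,j}$. Take $\sigma=\sigma_\alpha$, evaluate at $t=\alpha$ and use (R3).
\end{proof}

\begin{rem}
In the notation of \cite{As}, the coefficient $f$ above is
$\kappa_{i,j}E_1^{(i,j)}/F_{i,j}$. So Theorem \ref{reg-thm} is the identity
$E_1^{(i,j)}/F_{i,j}=-\cF^{(\sigma)}_{a_i,b_j}$ of \cite[Theorem 4.8]{As}, and Corollary
\ref{reg-cor} is \cite[Theorem 1.2]{As}, with the same signs. The restatements in the
second display of Theorem 4.8 and in Corollary 4.10 of the arXiv version are printed
with the opposite sign.
\end{rem}

\begin{thebibliography}{AGS}
\bibitem[AGS]{AGS} J.-P. Allouche, D. Gouyou-Beauchamps and G. Skordev,
{\it Transcendence of binomial and Lucas' formal power series}.
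J. Algebra {\bf 210} (1998), 577--592.
\bibitem[As]{As} M. Asakura,
{\it New $p$-adic hypergeometric functions and syntomic regulators}.
J. Th\'eor. Nombres Bordeaux {\bf 35} (2023), 393--451; arXiv:1811.03770.
\bibitem[As2]{As2} M. Asakura,
{\it An algorithm of computing special values of Dwork's $p$-adic hypergeometric
functions in polynomial time}. arXiv:1909.02700.
\bibitem[AM]{AM} M. Asakura and K. Miyatani,
{\it Milnor $K$-theory, $F$-isocrystals and syntomic regulators}.
J. Inst. Math. Jussieu {\bf 23} (2024); arXiv:2007.14255.
\bibitem[BV]{BV} F. Beukers and M. Vlasenko,
{\it Dwork crystals I, II}. Int. Math. Res. Not. (2021); arXiv:1903.11155,
arXiv:1907.10390.
\bibitem[Dw]{Dw} B. Dwork,
{\it $p$-adic cycles}. Publ. Math. IHES {\bf 37} (1969), 27--115.
\bibitem[Ka]{Ka} N. Katz,
{\it Internal reconstruction of unit-root $F$-crystals via expansion-coefficients}.
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 18} (1985), 245--285.
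\bibitem[LS]{LS} B. Le Stum,
{\it Rigid cohomology}. Cambridge Tracts in Math. {\bf 172}, Cambridge Univ. Press, 2007.
\bibitem[N1]{N1} Y. Nemoto,
{\it On special values of generalized $p$-adic hypergeometric functions of logarithmic
type}. arXiv:2509.07895.
\bibitem[N2]{N2} Y. Nemoto,
{\it On the syntomic regulator of the Hesse cubic curves and $p$-adic hypergeometric
functions}. arXiv:2609.10340.
\bibitem[Q]{Qu}
{\it Quadratic supercongruences for total-degree truncations of factorial-ratio series}.
Preprint, arXiv:2612.14385.
\bibitem[Wa]{Wa} C.-H. Wang,
{\it Congruence relations for $p$-adic hypergeometric functions
$\widehat{\mathscr F}^{(\sigma)}_{a,\ldots,a}(t)$ and its transformation formula}.
arXiv:2001.08117.
\end{thebibliography}
\end{document}
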